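\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cell}{cell}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gauss}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Optimal subspace codes of large length, constant dimension $k$ and minimum distance $2k-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

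\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a prime power $q$ and an integer $k\ge3$. We show that the maximum size $A_q(v,2k-2;k)$ of a set of $k$-dimensional subspaces of $\F_q^v$, any two of which meet in at most a point, is for all large $v$ a quadratic polynomial in $q^v$ with periodic coefficients. On explicit arithmetic progressions we determine this polynomial. In particular, the Johnson bound is attained for all large $v\equiv 2k\pmod{k(k-1)}$, although no $q$-Steiner system has these parameters. For example, $A_2(v,6;4)=(2^v-1)(2^{v-1}-9)/105$ for all large $v\equiv8\pmod{12}$. At $v=8$ this expression equals $289$, while the maximum size is known to be $257$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $V$ be a vector space of dimension $v$ over $\F_q$. We write $\gauss{v}{k}$ for the number of $k$-dimensional subspaces of $V$ and put $[v]=(q^v-1)/(q-1)$. The \emph{subspace distance} of two subspaces $U$ and $W$ is $\dim(U+W)-\dim(U\cap W)$. Codes for this metric serve for error correction in random linear network coding~\cite{KK08}. A \emph{constant-dimension code} is a set of subspaces of one dimension $k$, and $A_q(v,d;k)$ is the largest size of such a code with minimum distance at least $d$. To determine these numbers is the main problem of subspace coding.

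Codes with $d=2k$ are partial spreads. This article is about the next case $d=2k-2$, where $k\ge3$. Here the condition is that no line lies in two codewords. The codewords through a point give a partial spread in the quotient space, so their number is at most
\[
\sigma(v)=A_q(v-1,2k-2;k-1).
\]
This yields the Johnson bound~\cite{EV11,XF09}
\begin{equation}\label{eq:johnson}
A_q(v,2k-2;k)\le [v]\,\sigma(v)/[k].
\end{equation}
Kiermaier and Kurz~\cite{KK20} sharpened it by means of divisible codes. They showed that the size $N$ of any code satisfies
\begin{equation}\label{eq:kk}
[v]\,\sigma(v)-[k]\,N=\sum_{j=0}^{k-1}c_j\,q^j[k-j]\quad\text{for some integers }c_j\ge0 .
\end{equation}
Let $r$ be the remainder of $v-1$ modulo $k-1$. If $r\ge1$ and $[r]<k-1$, then by Beutelspacher~\cite{Beu75} and N\u{a}stase and Sissokho~\cite{NS17}
\begin{equation}\label{eq:ns}
\sigma(v)=\frac{q^{v-1}-q^{k-1+r}}{q^{k-1}-1}+1 .
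\end{equation}

Blackburn and Etzion~\cite{BE12} proved that the ratio of the two sides of~\eqref{eq:johnson} tends to $1$ as $v\to\infty$. Equality holds if there is a $q$-Steiner system $S_q(2,k,v)$, that is, a code covering every line. The first nontrivial example was found in~\cite{BEOVW16}, and Keevash, Sah and Sawhney~\cite{KSS} showed that these systems exist for all large $v$ satisfying the divisibility conditions. Those conditions force $r=0$. When they fail, the only exact values with $v\ge2k$ that we know from the literature are $A_2(6,4;3)=77$, due to Honold, Kiermaier and Kurz~\cite{HKK15}, and $A_2(8,6;4)=257$, due to Heinlein, Honold, Kiermaier, Kurz and Wassermann~\cite{HHKKW19}. Both were obtained by computer. Both have $r=1$, and both are smaller than the values $81$ and $289$ allowed by~\eqref{eq:johnson} and~\eqref{eq:kk}.

Our first theorem gives infinitely many exact values with $r\neq0$ for every $q$ and every $k\ge3$.

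\begin{theorem}\label{thm:exact}
Let $r\ge1$ and $[r]<k-1$, and let $v\equiv r+1\pmod{k-1}$ be sufficiently large in terms of $q$ and $k$. Let $i$ be the remainder of $v$ modulo $k$, and let $a$ be the least non-negative residue of $q\,[i]\,([r]+1-[i])$ modulo $[k]$. Then, with $\sigma(v)$ as in~\eqref{eq:ns},
\[
A_q(v,2k-2;k)\ge\frac{[v]\,\sigma(v)-a\,q^{k-1}}{[k]},
\]
and equality holds if $a\le(k-1)q$. In particular, equality holds for $v\equiv0\pmod k$, where $a=0$, and for $v\equiv1\pmod k$, where $a=q[r]$.
\end{theorem}

The case $r=1$ shows that the defects found in~\cite{HKK15,HHKKW19} disappear when the length grows within its residue class.

\begin{corollary}
The Johnson bound~\eqref{eq:johnson} is attained for all sufficiently large $v\equiv2k\pmod{k(k-1)}$.
\end{corollary}

\begin{corollary}
For all sufficiently large $v\equiv5,8,11\pmod{12}$ we have
\[
A_2(v,6;4)=\frac{(2^v-1)(2^{v-1}-9)-c}{105}
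\]
with $c=112,\ 0,\ 280$, respectively.
\end{corollary}

Our second theorem describes the form of the answer for all large lengths, with no condition on $r$.

\begin{theorem}\label{thm:periodic}
For every $q$ and every $k\ge3$ there are an integer $M\ge1$ and integers $d_0,\dots,d_{M-1}\ge0$ such that
\[
A_q(v,2k-2;k)=\frac{[v]\,\sigma(v)-d_{v\bmod M}}{[k]}
\]
for all sufficiently large $v$. On each residue class modulo $M$ this is eventually a quadratic polynomial in $q^v$.
\end{theorem}

The corresponding problem for sets, packing pairs by $k$-subsets of a large set, is treated by Caro and Yuster~\cite{CY97} and by Chee, Colbourn, Ling and Wilson~\cite{CCLW13}. For sets, the graph of uncovered pairs only has to have the right degrees and the right number of edges. For subspaces, the uncovered lines through each point have to satisfy linear dependencies, and there are further conditions modulo powers of $p$.

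Our results do not settle the question, raised in~\cite{HHKKW19}, whether $A_2(2k,2k-2;k)$ exceeds $2^{2k}+1$ for some $k\ge4$. The lengths required by the proof are very large, and we do not estimate them. The proof also does not determine the constants $d_j$ beyond the equality cases of Theorem~\ref{thm:exact} and the cases of $q$-Steiner systems.

Section~\ref{sec:prelim} fixes the notation and provides tools based on maximum rank distance (MRD) codes. The proof is outlined in Section~\ref{sec:outline}. In Section~\ref{sec:sub} we construct the configurations that will be left uncovered, and in Section~\ref{sec:integer} we study the packing equations over the integers. These parts are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\delta=k-1$. All spaces are regarded as finite-dimensional subspaces of one infinite-dimensional $\F_q$-space. Vectors are \emph{new} if they are linearly independent modulo everything chosen before. Points and lines are $1$-spaces and $2$-spaces, and two subspaces are \emph{disjoint} if they have no common point. A \emph{block} is a $k$-space, and a \emph{packing} is a finite set of blocks no two of which share a line. The \emph{leave} of a packing in $V$ is the set of uncovered lines of $V$.

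In a direct sum $W\oplus S$, a \emph{lift} of a subspace $Z\le W$ is the graph of a linear map $Z\to S$. A map $\psi\in\Hom(W,S)$ acts on $W\oplus S$ by the \emph{translation} $(w,s)\mapsto(w,s+\psi(w))$. A \emph{$j$-code} is a subspace $\cC\le\Hom(W,S)$ such that the restriction $\cC\to\Hom(Z,S)$ is bijective for every $j$-space $Z\le W$. These are linear MRD codes. For a linear map $b$ defined on $Z$, we write $b^Z$ for the element of $\cC$ that agrees with $b$ on $Z$. Direct sums of $j$-codes are $j$-codes. If $\dim S\ge\dim W$, we may identify $S$ with a field containing $W$. The maps $x\mapsto\sum_{i<j}\alpha_ix^{q^i}$ then form a $j$-code $\cC_j$ for each $j\le\dim W$, and $\cC_1<\cC_2<\cdots$, see~\cite{Del78,Gab85}.

We use the following known results. The first is obtained from the graphs of a $1$-code.

\begin{fact}[\cite{Beu75}]\label{fact:partition}
If $S\le Y$ and $\dim S\ge\dim Y/S=n$, then the points of $Y$ outside $S$ can be partitioned into $n$-spaces. Hence every space of dimension at least $n$ can be partitioned into $n$-spaces and one space whose dimension lies in $[n,2n)$.
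\end{fact}

\begin{fact}[\cite{KSS}]\label{fact:kss}
An $S_q(2,k,n)$ exists for all sufficiently large $n\equiv1\pmod{k(k-1)}$.
\end{fact}

\begin{fact}[\cite{Kan72}]\label{fact:kantor}
The inclusion matrix of lines and $k$-spaces in $\F_q^{k+2}$ is invertible over $\mathbb{Q}$.
\end{fact}

\begin{fact}[\cite{GLR72}]\label{fact:ramsey}
If the $j$-subspaces of an infinite-dimensional $\F_q$-space are coloured with finitely many colours, then there are subspaces of every finite dimension whose $j$-subspaces all have the same colour.
\end{fact}

We call $n$ \emph{admissible for $k$} if an $S_q(2,k,n)$ exists.

A \emph{chain} is a finite integer combination of lines, and a set of lines is identified with its sum. We write $\partial U$ for the sum of the lines in a subspace $U$, and $\partial\cP=\sum_{B\in\cP}\partial B$. A chain is \emph{null} if it is an integer combination of chains $\partial B$ with blocks $B$. By Fact~\ref{fact:kantor} there is an integer $e=e(q,k)\ge1$ such that $eL$ is null for every line $L$. The blocks needed for this can be taken in any $(k+2)$-space containing $L$.

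The \emph{link} of a chain $R$ at a point $P$ is the combination $\sum_{L>P}R(L)\cdot L/P$ of points of the quotient by $P$. A combination of points is \emph{null} if it is an integer combination of point sets of $\delta$-spaces. Two spaces whose dimensions are at least $\delta$ and congruent modulo $\delta$ have point sets with null difference. This follows by applying Fact~\ref{fact:partition} repeatedly in a space containing both.

Let $h(n)=[n]-[\delta]A_q(n,2\delta;\delta)$ be the least number of points left uncovered by a partial $\delta$-spread of $\F_q^n$. Fact~\ref{fact:partition} gives $h(n+\delta)\le h(n)$ for $n\ge\delta$. So for large $n$ the number $h(n)$ depends only on $n$ modulo $\delta$. It is $0$ if $\delta\mid n$, and in the situation of~\eqref{eq:ns} we have $h(v-1)=q^\delta[r]$. For a set $R$ of lines in a $v$-space we define the \emph{excess}
\[
\varepsilon(R)=(q+1)\,\#R-h(v-1)\,[v].
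\]
If $R$ is the leave of a packing with $N$ blocks, then counting lines gives
\begin{equation}\label{eq:excess}
\varepsilon(R)=[\delta]\bigl([v]\,\sigma(v)-[k]\,N\bigr)\ge0 .
\end{equation}

The next three lemmas adapt the block spreading method of Wilson~\cite{Wil74} and Blanchard~\cite{Bla95} to MRD codes.

\begin{lemma}\label{lem:labels}
Let $j\in\{1,2\}$, $\dim W\ge2$ and $g\ge0$. There are a space $S$, a $j$-code $\cC\le\Hom(W,S)$ and an additive map $\ell\colon\cC\to\F_p^g$ such that every function from the $j$-subspaces of $W$ to $\F_p^g$ has the form $Z\mapsto\ell(b^Z)$ for some $b\in\Hom(W,S)$. For $j=2$ the kernel of $\ell$ contains a $1$-code.
\end{lemma}
\begin{proof}
By taking direct sums we may assume $g=1$. Let $n_1,n_2$ be $\F_q$-linear maps that send a basis of $W$ to $2\dim W$ independent indeterminates. For $Z=\langle z\rangle$ and $Z=\langle z,z'\rangle$, respectively, put
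\[
v_Z=\frac{z}{n_1(z)},\qquad v_Z=\frac{n_1(z)\,z'-n_1(z')\,z}{n_1(z)n_2(z')-n_1(z')n_2(z)} .
\]
These are vectors in the scalar extension of $W$ to the field of rational functions. The denominators are irreducible, are not proportional for distinct $Z$, and do not divide the numerators. So the $v_Z$ are linearly independent over $\F_p$. Substitute elements of a large finite field $S$ for the indeterminates, in such a way that this independence is preserved and all denominators of both kinds stay nonzero.

Then $Sn_1$ is a $1$-code and $Sn_1+Sn_2$ is a $2$-code. Let $\cC$ be the one that is a $j$-code, and let $\ell$ be the absolute trace of the coefficient of $n_j$. The coefficient of $n_j$ in $b^Z$ is $b(v_Z)$. If $b\mapsto(\ell(b^Z))_Z$ were not surjective, there would be a nontrivial $\F_p$-combination $w$ of the $v_Z$ such that $b(w)$ has trace $0$ for all $b$. This forces $w=0$, a contradiction.
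\end{proof}

\begin{lemma}\label{lem:spread}
Let $\cA\ne\emptyset$ be a set of points of $W$, where $\dim W\ge2$. Suppose that finitely many finite families of subsets of $\cA$ are given, each covering every point of $\cA$ exactly $\lambda\ge1$ times. Then there are a space $S$, a set $\cA^*\ne\emptyset$ of lifts of points of $\cA$, and a set $\cF_\cZ\subseteq\Hom(W,S)$ for each member $\cZ$ of each family, with the following properties.
\begin{enumerate}
\item[(i)] For each family, the lifts of its members $\cZ$ to the graphs of the maps $f\in\cF_\cZ$ partition $\cA^*$.
\item[(ii)] The maps of two different pairs $(\cZ,f)$, from the same family or not, do not agree on any line.
\item[(iii)] If $\lambda$ is a power of $p$, then $\cA^*$ consists of all lifts of points of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:labels} with $j=1$ and the least $g$ such that $p^g\ge\lambda$. Give the lift of a point $P$ defined by a map $b$ the label $\ell(b^P)$. Fix $\lambda$ labels, and let $\cA^*$ consist of the lifts carrying them. For each family and each $P\in\cA$, assign these labels bijectively to the members containing $P$. Choose $b_\cZ$ so that it produces the labels assigned to $\cZ$. Then $\cF_\cZ=b_\cZ+\ker\ell$ satisfies (i) and (iii).

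Now add to $S$ a large direct summand with codes $\cC_1<\cC_2$. Replace each $\cF_\cZ$ by its product with a coset of $\cC_1$ in $\cC_2$, using different cosets for different members, and replace $\cA^*$ by the set of all its lifts. This preserves (i) and (iii) and gives (ii).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\dim W$ be admissible for $k$, and let $\cP$ be a packing in $W\oplus S'$ whose blocks are disjoint from $S'$. For every space $S''$ of sufficiently large dimension there is a packing in $W\oplus S'\oplus S''$ that covers exactly the lines disjoint from $S'\oplus S''$ and contains the translates of $\cP$ by all elements of some $1$-code in $\Hom(W,S'')$.
\end{lemma}
\begin{proof}
We write $S''=S_1\oplus S_2\oplus S_3$ with $\dim S_1=\dim W$. The translates of $\cP$ by a $1$-code in $\Hom(W,S_1)$ form a packing $\cP_1$. Take a $2$-code $\cC^1\le\Hom(W,S'\oplus S_1)$, an integer $g$ with $p^g\ge\max\{\#\cP_1,\#\cC^1\}$, and an injective additive map $\varphi\colon\cC^1\to\F_p^g$. Let $S_2$, $\cC^2$ and $\ell$ be given by Lemma~\ref{lem:labels} for $j=2$. The space $S_3$ may have any dimension at least $\dim W$, and $\cC^3$ denotes the code $\cC_2$ with values in $S_3$. On the $2$-code $\cC^1\oplus\cC^2\oplus\cC^3$ put $\ell^*(f_1,f_2,f_3)=\varphi(f_1)+\ell(f_2)$. The lift of a line $L$ defined by $b$ gets the label $\ell^*(b^L)$.

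Superimpose $p^g$ Steiner systems on $W$ in such a way that the blocks of $\cP_1$ project to distinct members of the resulting multiset. For such a member $B$, let $b_B$ be the map whose graph is the corresponding block of $\cP_1$. Different members of this kind through a line $L$ give different lifts of $L$, and these have different labels because $\varphi$ is injective. Assign the remaining labels bijectively to the remaining members through $L$. For each remaining member $B$, Lemma~\ref{lem:labels} gives a map $b_B$ into $S_2$ that produces the assigned labels on all lines of $B$.

Take the graphs of $b_B+f$ on $B$, for all members $B$ and all $f\in\ker\ell^*$. A lift of a line lies in exactly one of them, since its label determines $B$, and then the lift determines $f$. Finally, $\ker\ell^*$ contains a $1$-code in $\Hom(W,S_2\oplus S_3)$, which gives the assertion about translates.
\end{proof}

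\section{General outline of the proof}\label{sec:outline}

We start from a Steiner system on a space $X$ and lift it by MRD codes to $V=X\oplus S$. This covers exactly the lines disjoint from $S$.

In the first phase we construct a switch. It replaces a bounded number of blocks by others, so that some lines meeting $S$ become covered and a configuration of lines disjoint from $S$ becomes uncovered. At each of its points, this configuration has the least possible number of lines.

In the second phase we place switches so that all lines meeting $S$ are covered, except those in a subspace $Y$. Every point outside $Y$ then lies on $\sigma(v)$ blocks. We call $Y$ the hole.

In the third phase we show that the hole can be filled with any leave $R$ for which $\partial Y-R$ is null. This needs an embedding theorem for Steiner systems in which the congruence condition does not depend on the embedded packing. Theorem~\ref{thm:periodic} follows at this stage.

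In the fourth phase we construct such a set $R$ with the excess required for Theorem~\ref{thm:exact}.

\section{Substructures with prescribed links}\label{sec:sub}

A \emph{copy} of a set of points or lines is its image under an injective linear map defined on its span. The \emph{support} of a set of lines is the set of points on these lines.

\begin{lemma}\label{lem:links}
For every finite set $H\neq\emptyset$ of points there is a finite set $G\ne\emptyset$ of lines whose link at every point of its support is a copy of $H$.
\end{lemma}
\begin{proof}
We first find a set $G_1$ of lines whose links are disjoint unions of copies of $H$. Let $U$ be the span of $H$, let $n=\dim U$, and let $\widehat H$ be the set of nonzero vectors on points of $H$. Embed $U$ and an $(n+1)$-space $W_0$ in a finite field $F_0$. Let $G_1$ consist of the lines $\langle(x,y),(x',y')\rangle$ of $W_0\oplus F_0$ with $x,x'$ independent and $xy'-x'y\in\widehat H$. The map $(x',y')\mapsto(x'+\langle x\rangle,\,xy'-x'y)$ identifies the link at $\langle(x,y)\rangle$ with the set of points $\langle(w,u)\rangle$, where $0\ne w\in W_0/\langle x\rangle$ and $u\in\widehat H$. Identify both $W_0/\langle x\rangle$ and $U$ with $\F_{q^n}$. Then the link is partitioned by the copies $\{\langle(\gamma u,u)\rangle\mid u\in\widehat H\}$ of $H$, where $\gamma\in\F_{q^n}^\times$. We call them its \emph{parts}.

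Next we separate the parts by lifting. Put $W=W_0\oplus F_0$. Choose an alternating $\F_q$-bilinear map $\omega$ from $W\times W$ to a finite field $F$ that is nonzero on all independent pairs. For instance, embed $W$ in $F$ and take $xx'^q-x^qx'$. From now on, identify $W$ with the $\F_q$-span of the indeterminates in a field $E$ of rational functions over $F$. Let $\widehat G$ consist of the lines $\langle(x,y),(x',y')\rangle$ of $W\oplus E$ with
\[
\langle x,x'\rangle\in G_1\quad\text{and}\quad xy'-x'y=\omega(x,x').
\]
For fixed $(x,y)$ with $x\neq0$, this equation expresses $y'$ as a linear function of $x'$. So the link of $\widehat G$ at $\langle(x,y)\rangle$ is a copy of the link of $G_1$ at $\langle x\rangle$, and it inherits the parts.

Consider the pairs formed by a point and a part of its link in $\widehat G$. Join two pairs with different points if the line through the two points belongs to both parts. Along such a step, the slope $y/x$ changes by $\omega(x,x')/(xx')$. These finitely many increments generate a finite additive group, so every connected component is finite. Let $G$ consist of the lines in the parts of one component. It suffices to show that no point occurs in the component with two different parts.

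Suppose that a walk joins two such pairs, and let $\langle x_0\rangle,\dots,\langle x_m\rangle=\langle x_0\rangle$ be the projections of its points to $W$. The first and the last slope agree, so
\[
\sum_{j=1}^m\frac{\omega(x_{j-1},x_j)}{x_{j-1}x_j}=0 .
\]
Multiply by $x_0$ and reduce modulo the linear form $x_0$. A step leaving $\langle x_0\rangle$ along $L=\langle x_0,x'\rangle$ contributes $u_L=\omega(x_0,x')/\overline{x'}$, which depends only on $L$. A step arriving along $L$ contributes $-u_L$, and all other steps contribute $0$. The $u_L$ have distinct poles, so they are linearly independent over $\F_p$. Hence for each $L$ the numbers of departures and arrivals are congruent modulo $p$. But summed over the lines of the initial part, the departures exceed the arrivals by exactly one. This is a contradiction.
\end{proof}

For Theorem~\ref{thm:exact} we also need configurations whose support is a whole space. An \emph{affine $j$-space} is the set of the $q^j$ points of a $(j+1)$-space outside a hyperplane. A \emph{$j$-configuration} is a set of lines whose link at every point of its support is an affine $j$-space. The set of all lifts to $W\oplus S$ of a $j$-configuration in $W$ is a $(j+\dim S)$-configuration. If $S$ is a point $O$, we call it the \emph{cone} with vertex $O$.

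\begin{lemma}\label{lem:affine}
Let $j\ge1$, and let $Y$ have even dimension at least $2j+2$. There is a $j$-configuration whose support consists of all points of $Y$, and there is one whose support consists of all points of $Y$ outside a line.
\end{lemma}
\begin{proof}
Let $S\le Y$ have even codimension and dimension at least $\max\{2,j\}$. Identify $S$ with a field and fix a $j$-space $U\le S$. Partition a complement of $S$ into lines $Z$, and embed each $Z$ in the field $S$. The graphs of the maps $z\mapsto\alpha z+\beta z^q$ on $Z$, with $\alpha\in S$ and $\beta\in U$, form a $j$-configuration. Indeed, if $Z=\langle z,z'\rangle$ and the value at $z$ is prescribed, then the value at $z'$ runs through a coset of $(z'^q-z^{q-1}z')U$. So the points of $Y$ outside $S$ are the support of a $j$-configuration.

For the first assertion take $\dim S=2j+2$, identify $S$ with $\F_{q^{j+1}}^2$, and add the lines $\langle x,y\rangle\le S$ with $\det(x,y)\in\F_q^\times$. Their link at $\langle x\rangle$ is given by the solutions of $\det(x,y)=1$ modulo $\langle x\rangle$, so it is an affine $j$-space.

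For the second assertion let $S$ be a line. If $j\le2$, the first paragraph applies. If $j>2$, take all lifts of a $(j-2)$-configuration with full support in a complement of $S$.
\end{proof}

\section{Integer solutions of the packing equations}\label{sec:integer}

The first lemma removes repetitions from an integer solution. Its proof is the splitting and elimination argument of Keevash~\cite{Kee14}, see also~\cite{DKP24}. A version for subspaces appears in~\cite{KSS}.

\begin{lemma}\label{lem:absorb}
Let $(t,n)$ be $(2,k)$ or $(1,\delta)$, and let $\partial$ denote the sum of the $t$-subspaces. Let $R=\sum_i\pm\partial B_i$ with $n$-spaces $B_i\le Y$. Then $R=\partial\cQ^+-\partial\cQ^-$ for two families $\cQ^\pm$ of $n$-spaces, in the span of $Y$ and new vectors, such that
\begin{enumerate}
\item[(i)] a $t$-space $Z\le Y$ lies in exactly $|R(Z)|$ members of the two families together,
\item[(ii)] any other $t$-space lies in at most one member of each family,
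\item[(iii)] each member meets $Y$ in a subspace of some $B_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take codes $\cC_t<\cC_{t+1}$ on an $n$-space $U_0$. Let $\cD$ and $\cD'$ be the sets of graphs of $\cC_t$ and of another coset of $\cC_t$ in $\cC_{t+1}$. Both cover the same $t$-spaces, each once. We have $U_0\in\cD$, and every member of $\cD'$ meets $U_0$ in dimension at most $t$. Fix $U_1\in\cD'$ with $\dim(U_0\cap U_1)=t$. Below, each copy of this structure is completed by its own new vectors.

First replace each $B_i$ by $\cD'-(\cD\setminus\{U_0\})$, using a copy with $U_0=B_i$. Now (ii) and (iii) hold, and every member meets $Y$ in dimension at most $t$.

For each $t$-space $Z\le Y$, pair off the positive and negative members containing $Z$ as far as possible. No member is in two pairs. The members $B^+,B^-$ of a pair come from different copies, so $B^+\cap B^-=Z$. Extend $Z$ by new vectors to an $n$-space $C$, and write $B^+-B^-=(B^+-C)+(C-B^-)$. Replace each of the two differences by $(\cD'\setminus\{U_1\})-(\cD\setminus\{U_0\})$, using copies with $(U_0,U_1)=(B^+,C)$ and $(U_0,U_1)=(C,B^-)$. The spans of these two copies meet in $C$, and they meet everything chosen before $C$ in $B^+$ and $B^-$, respectively. The new members do not contain $Z$. They cover the other $t$-spaces of $B^\pm$ once, with the same sign as before. Every further $t$-space that they cover is new and is covered once with each sign. After all pairs are treated, (i) holds as well.
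\end{proof}

A chain with null links need not be null. The next lemma shows that it becomes null after taking sufficiently many differences of translates. These differences play the role of the octahedra of Graver and Jurkat~\cite{GJ73}.

\begin{lemma}\label{lem:translate}
Let $S_0\le Y$, and let $R$ be a chain of lines of $Y$ disjoint from $S_0$ all of whose links are null. There is an integer $m$ with the following property. If $S$ is disjoint from $Y$ and $I$ is the augmentation ideal of the group ring $\Z[\Hom(Y,S)]$, then every element of $I^mR$ is an integer combination of chains $\partial B$ with blocks $B$ disjoint from $S_0$.
\end{lemma}
\begin{proof}
In this proof, points, lines and blocks of $Y$ are always disjoint from $S_0$. The link of $R$ at a point $P$ vanishes on $(P+S_0)/P$. By Lemma~\ref{lem:absorb}(i) with $t=1$, it is therefore a combination of spaces $B/P$ with blocks $B$ disjoint from $S_0$. Enlarge $Y$ by new vectors so that it contains all these blocks and $\dim Y/S_0\ge k$. We compute modulo the chains $\partial B$, where $B$ is a lift of a block of $Y$ to $Y\oplus S$. Their span is invariant under translations. Let $I_P$ be the ideal generated by the elements $1-\psi$ with $\psi(P)=0$, and put $c=\gauss{k}{2}$.

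Let $L$ be a line and $B\ge L$ a block of $Y$. For each line $L'\ne L$ of $B$, choose a point $P(L')$ of $L$ containing $L\cap L'$, and take any $\psi_{L'}$ that vanishes on $P(L')$. We can change $\psi_{L'}$, keeping its restriction to $L$, so that it vanishes on $L'$. Then $1-\psi_{L'}$ annihilates $L'$, and
\[
\prod_{L'}(1-\psi_{L'})\,L=\prod_{L'}(1-\psi_{L'})\,\partial B\equiv0 .
\]
So $\prod_{P\le L}I_P^c$ annihilates $L$. Consequently $J_P=\prod_{P'\ne P}I_{P'}^c$ annihilates every line not through $P$. Up to such lines, $R$ is a combination of chains $\partial B$. Hence $J_PR\equiv0$ for every $P$.

For $P\ne P'$ every $\psi$ is the sum of a map vanishing on $P$ and a map vanishing on $P'$. So $I=I_P+I_{P'}$ and $I^{2c}\subseteq I_P^c+I_{P'}^c$. Multiply these inclusions over all pairs $\{P,P'\}$ and expand. In each term, at most one point fails to contribute a factor. Thus a power of $I$, with exponent independent of $S$, lies in $\sum_PJ_P$.
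\end{proof}

A translation $\tau$ satisfies $\tau^p=1$. Since $1+\tau+\dots+\tau^{p-1}$ is congruent to $p$ modulo $1-\tau$ and is annihilated by $1-\tau$, we have
\begin{equation}\label{eq:tau}
p\,(1-\tau)\in(1-\tau)^2\,\Z[\tau].
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\cS\ne\emptyset$ be a set of points of $W$. Let $n>\dim W$, and suppose that the part of $\#\cS$ prime to $p$ divides $[n]$. Then for some $g$ there is a finite family of injective linear maps $W\to\F_q^n$ whose images of $\cS$ cover every point exactly $p^g$ times.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the $\Z[1/p]$-span of all images of $\cS$. Given independent vectors $z$ and $s$, embed $W$ so that $\langle z\rangle\in\cS$ and $s\notin W$. For each $P\in\cS$ choose $\psi_P\in\Hom(W,\langle s\rangle)$ with $\psi_P(z)=s$, and with $\psi_P(P)=0$ if $P\ne\langle z\rangle$. Applying $\prod_P(1-\psi_P)$ to $\cS$ gives $(1-\tau)^{\#\cS}\langle z\rangle\in\Lambda$, where $\tau$ is any one of the $\psi_P$. By~\eqref{eq:tau} we get $\langle z\rangle-\langle z+s\rangle\in\Lambda$. So all points are congruent modulo $\Lambda$, and the hypothesis on $[n]$ shows that the sum $\Sigma$ of all points lies in $\Lambda$.

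Thus $p^{g_0}\Sigma$ is an integer combination of images for some $g_0$. The sum of the images under all injective maps is $\lambda\Sigma$ for some $\lambda\ge1$. For large $g$ write $p^g=\alpha p^{g_0}+\beta\lambda$ with $0\le\alpha<\lambda$. Then $\beta$ is large, and the resulting expression for $p^g\Sigma$ has non-negative coefficients.
\end{proof}

A chain is \emph{$p$-null} if its product with some integer prime to $p$ is null. If $\dim Y\ge k$, then $\partial Y$ is $p$-null, because the number of blocks of $Y$ through a line is prime to $p$. For a set $C$ of lines in $X$ and a finite extension field $F$ of $\F_q$, we write $C\otimes F$ for the union of the copies $C\otimes\lambda$ in $X\otimes F$, where $\lambda\in F^\times/\F_q^\times$. These copies have disjoint supports.

\begin{lemma}\label{lem:pnull}
\leavevmode
\begin{enumerate}
\item[(a)] A $p$-null chain is null if its links are null and the sum of its coefficients is divisible by $\gauss{k}{2}$.
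\item[(b)] Let $C$ be a $\delta$-configuration in $X$. The sum of the translates of $C$ by an additive subgroup of $\Hom(X,S)$ is $p$-null if the order of the subgroup is large enough in terms of $C$.
\item[(c)] Let $F$ be large enough in terms of $C$. If $C$ is a $\delta$-configuration, then $C\otimes F$ is $p$-null. If $C$ is a $(\delta-1)$-configuration, then the cone over $C\otimes F$ is $p$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
The group of chains modulo null chains is annihilated by $e$. So each homomorphism $\chi$ from this group to $\mathbb{Q}/\Z$ takes finitely many values. A chain is $p$-null if and only if it is killed by all $\chi$ of $p$-power order. It is null if it is also killed by all $\chi$ of order prime to $p$.

(a) Let $R$ be the chain, and let $\chi$ have order prime to $p$. By Lemma~\ref{lem:translate} with $S_0=0$ and by~\eqref{eq:tau}, translations do not change $\chi(R)$. If $\iota$ and $\iota'$ are embeddings of the span of $R$ with disjoint images, then $(\iota+\iota')R$ is a translate of both $\iota R$ and $\iota'R$. Any two embeddings can be compared in this way with a third. So $\chi$ has the same value on all copies of $R$. By Fact~\ref{fact:ramsey}, some copy lies in a space of dimension at least $k$ on whose lines $\chi$ has a constant value $\alpha$. Then $\gauss{k}{2}\alpha=0$, and hence $\chi(R)=0$.

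(b) An affine $\delta$-space is a $k$-space minus a $\delta$-space, and $[\delta]$ times a $k$-space is the sum of its hyperplanes. So $[\delta]C$ has null links, and Lemma~\ref{lem:translate} applies to it. The sum of the elements of a subgroup of order $p^n$ is a product of $n$ factors $1+\tau+\dots+\tau^{p-1}$, each of which lies in $I+(p)$. Hence it lies in $I^m+(p^{n-m})$ for $n\ge m$. This gives the claim as soon as $p^{n-m}$ is a multiple of the $p$-part of $e$.

(c) Let $\chi$ have $p$-power order, and let $C$ be a $\delta$-configuration in $X$. Let $\iota$ and $\iota'$ be embeddings of $X\otimes F$ with disjoint images. For $(\lambda,\mu)\in F^2\setminus\{0\}$, taken modulo $\F_q^\times$, consider the image of $C$ under
\[
x\mapsto\iota(x\otimes\lambda)+\iota'(x\otimes\mu),
\]
and let $\Sigma$ be the sum of all these images. For fixed $\lambda\ne0$ the sum over $\mu\in F$ is $p$-null by (b). So $\chi(\Sigma)=\chi(\iota'(C\otimes F))$, and by symmetry $\chi(\Sigma)=\chi(\iota(C\otimes F))$. Thus $\chi$ has the same value on all copies of $C\otimes F$. As in (a), we may assume that $\chi$ has a constant value $\alpha$ on the lines concerned and that $\gauss{k}{2}\alpha=0$. Since $\gauss{k}{2}$ is prime to $p$, we get $\alpha=0$.

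Now let $C$ be a $(\delta-1)$-configuration. Its cone with vertex $O$ is a $\delta$-configuration. The same argument, with embeddings that fix $O$ and whose images meet only in $O$, shows that $\chi$ has the same value on all copies of the cone over $C\otimes F$ with vertex $O$. In the quotient by $O$, colour a point by the value of $\chi$ on the corresponding line through $O$, and colour a line by the sum of $\chi$ over its lifts. By Fact~\ref{fact:ramsey}, applied twice, we may place $C\otimes F$ in a large subspace on which these colours have constant values $\beta$ and $\gamma$. For $n\in\{\delta,\delta+1\}$, the preimage $U$ of an $n$-space in this subspace has dimension at least $k$, so
\[
0=\chi(\partial U)=\gauss{n}{2}\gamma+[n]\beta .
\]
Multiplying by the $p$-adic unit $(q+1)/[n]$ gives $[n-1]\gamma+(q+1)\beta=0$. The difference of these two equations is $q^{\delta-1}\gamma=0$. The value of $\chi$ on the cone is $\gamma\cdot\#(C\otimes F)$. It vanishes, because counting flags shows that $q^{\delta-1}$ divides the number of lines of any $(\delta-1)$-configuration.
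\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The four subsections correspond to the four phases of Section~\ref{sec:outline}.

\subsection{Constructing a switch}

For a point $P$ of $W$, let $\cell(P)$ be the set of lines of $P\oplus S_0\le W\oplus S_0$ that are not contained in $S_0$.

\begin{lemma}\label{lem:switch}
Let $S_0$ have sufficiently large dimension $n$. There are a space $W$, a set $\cS\ne\emptyset$ of points of $W$, packings $\cP^-$ and $\cP^+$ in $W\oplus S_0$, and a set $G\subseteq\partial\cP^-$ such that the blocks of $\cP^-$ are disjoint from $S_0$ and
\[
\partial\cP^+=\partial\cP^--G+\sum_{P\in\cS}\cell(P).
\]
Every lift of a point of $\cS$ lies on exactly $h(n)$ lines of $G$, and no other point lies on a line of $G$.
\end{lemma}
\begin{proof}
Let $H$ be the set of uncovered points of a largest partial $\delta$-spread in a space of dimension $n'\ge\delta$, where $n'\equiv n\pmod\delta$ and $h(n')=h(n)$. Let $G_0$ be given by Lemma~\ref{lem:links}. If $H=\emptyset$, we omit $G_0$ in what follows and take $G=\emptyset$. These choices need only depend on $n$ modulo $\delta$. So we may assume that $n$ is at least $k$ and at least the dimension of the span of $G_0$.

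Take a space $W_0$ of dimension at least $\delta$ containing $G_0$. For each point $Q$ of $S_0$ consider the family of all $\delta$-subspaces of $W_0$. Consider also the family of all images of the support of $G_0$ under $\GL(W_0)$. After suitable repetition, all these families cover the points of $W_0$ equally often. Lemma~\ref{lem:spread} gives a set $\cS$ of points in a space $W$, partitions $\cD_Q$ of $\cS$ into $\delta$-spaces, and a partition of $\cS$ into supports of copies of $G_0$. The spans of two parts, from the same partition or not, share no line.

For each $Q$ and each $U\in\cD_Q$, take a $1$-code in $\Hom(U,S_0/Q)$. The preimages in $U\oplus S_0$ of its graphs are blocks meeting $S_0$ in $Q$. All these blocks together form a packing $\cB$, and
\[
\partial\cB=E+\sum_{P\in\cS}\cell(P),
\]
where $E$ is a set of lines disjoint from $S_0$. Lift each copy of $G_0$ by all maps of a $1$-code from its span to $S_0$, and let $G$ be the union of these lifts. Then $G$ has the required degrees, and $E\cap G=\emptyset$.

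Put $R=E+G$. Let $P$ be a lift of a point of $\cS$. For each $Q$ exactly one block $B_Q\in\cB$ contains $P$ and $Q$, so the link of $R$ at $P$ is
\[
\sum_QB_Q/P-(P+S_0)/P+H'
\]
with a copy $H'$ of $H$. This is null, since $H'$ differs from an $n'$-space by a partial spread and $n'\equiv n\pmod\delta$. All other links of $R$ are zero.

Let $m$ be given by Lemma~\ref{lem:translate}. Take large new spaces $S_1,\dots,S_m$, and choose $e$ elements from a $1$-code in $\Hom(W,S_j)$ for each $j$. Let $\cT$ be the set of the $e^m$ sums with one chosen element for each $j$. The sum of $e$ group elements lies in $I+(e)$, so the sum of the elements of $\cT$ in the group ring lies in $I^m+(e)$. Hence the sum of the translates of $R$ by $\cT$ is a combination of chains $\partial B$ with blocks $B$ disjoint from $S_0$. As $\cT$ is contained in a $1$-code, the translates of $W$ are pairwise disjoint. We may therefore replace $W$ by $W\oplus S_1\oplus\dots\oplus S_m$, and replace $\cS$, $\cB$, $E$, $G$ and $R$ by the unions of their translates.

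Lemma~\ref{lem:absorb} now gives packings $\cQ^\pm$ of blocks disjoint from $S_0$ with $\partial\cQ^+=\partial\cQ^-+E+G$. Enlarge $W$ so that $W\oplus S_0$ contains them, and put $\cP^-=\cQ^+$ and $\cP^+=\cQ^-\cup\cB$.
\end{proof}

\subsection{Packings with a hole}

A \emph{design on $X$ with hole $X_0$} is a family of subspaces of $X$, of dimension at least $2$, that covers every line not contained in $X_0$ exactly once and covers no line of $X_0$. A point of $X_0$ is \emph{$K$-good} if all members through it have dimension $K$.

\begin{lemma}\label{lem:hole}
There is a multiple $M_1$ of $k(k-1)$ such that for all large $K\equiv1\pmod{M_1}$ and all $s$ large in terms of $K$ there is an integer $m$ with the following property.

Let a design on $X$ with hole $X_0$ and distinct $K$-good points $P_1,\dots,P_m$ be given. Let $\dim S=s$, $V=X\oplus S$ and $Y=X_0\oplus S$. For every member $W$ containing no $P_j$, choose subspaces of $W\oplus S$ that cover exactly the lifts of the lines of $W$, each once. Then one can add blocks, each lying in $W\oplus S$ for a member $W$ through some $P_j$, so that
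\begin{enumerate}
\item[(i)] no line is covered twice, and no line of $Y$ is covered,
\item[(ii)] every point outside $Y$ lies on exactly $h(s)$ uncovered lines, and these lines are disjoint from $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a large multiple $n_0$ of $\delta$, and fix a switch as in Lemma~\ref{lem:switch} for each dimension in $[n_0,2n_0)$. Choose $M_1$ so that $[M_1]$ is divisible by the part of $\#\cS$ prime to $p$ for each of these switches. By Fact~\ref{fact:partition}, partition $S$ into $n_0$-spaces $S_1,\dots,S_{m-1}$ and a space $S_m$ with dimension in $[n_0,2n_0)$. This defines $m$. We have $h(\dim S_j)=0$ for $j<m$ and $h(\dim S_m)=h(s)$.

Let $W$ be a member through $P_j$. Take the switch for $S_0=S_j$, and call its ambient space $W'\oplus S_j$. Apply Lemma~\ref{lem:cover} to $\cS$ and a complement of $P_j$ in $W$, which has dimension $K-1$. Compose the resulting maps with all translations from that complement to $P_j$. We obtain embeddings $W'\to W$ whose images of $\cS$ avoid $P_j$ and cover the other points of $W$ equally often, with multiplicity a power of $p$.

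Lemma~\ref{lem:spread} turns them into embeddings $W'\to W\oplus S^*$, where the space $S^*$ does not depend on $s$. Their images are disjoint from $S^*$ and pairwise share no line, and their images of $\cS$ partition the points outside $P_j\oplus S^*$. Extend these embeddings by the identity on $S_j$. The images of $\cP^-$ together form a packing in $W\oplus S^*\oplus S_j$ whose blocks are disjoint from $S^*\oplus S_j$.

Write $S=S^*\oplus S_j\oplus S''$. By Lemma~\ref{lem:extend} there is a packing that covers exactly the lifts of the lines of $W$ and contains the translates of all these images by a $1$-code in $\Hom(W,S'')$. Replace each of these copies of $\cP^-$ by the corresponding copy of $\cP^+$. The lines gained are those that meet $S$ exactly in a point of $S_j$ and project to a point of $W$ other than $P_j$. Each of them is gained once. The lines lost contain only lifts of points of $W$ other than $P_j$, and each such lift lies on $h(\dim S_j)$ of them.

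Do this for all $j$ and all members through $P_j$. A member meets $X_0$ in at most one point, so no member is used twice. For fixed $j$, the members through $P_j$ partition the points of $X$ outside $X_0$. Hence every line that meets $S$ and is not contained in $Y$ is covered exactly once, and (i) and (ii) follow.
\end{proof}

When $s\ge\dim W$, the graphs of a $2$-code are a possible choice over a member $W$ containing no $P_j$. We call this the \emph{standard choice}. It consists of spaces of dimension $\dim W$ and includes $W$ itself.

\subsection{Filling the hole}

In the following embedding theorem it is essential that the modulus does not depend on the packing.

\begin{theorem}\label{thm:embed}
For every $q$ and every $k\ge3$ there is an integer $M_2\ge1$ such that every packing is contained in an $S_q(2,k,v)$ for all $v\equiv1\pmod{M_2}$ that are sufficiently large in terms of the packing.
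\end{theorem}
\begin{proof}
Fix parameters $K>k$, $s$ and $m$ for Lemma~\ref{lem:hole}, with $K$ admissible for $k$, $s\ge K$ and $k(k-1)\mid s$. Put $M_2=s$. Since $h(s)=0$, the lemma turns a design with a hole into another design with a hole.

Let $\cP$ be a packing. Choose a second set of parameters $K'$, $s'$ and $m'$ for Lemma~\ref{lem:hole}. We require that $K'$ is admissible for $K$, that $\cP$ fits into a $K'$-space, and that $s'\ge K'$ is a multiple of $s$ which is large enough for Lemma~\ref{lem:extend}, applied to $\cP$ with $S'=0$. By Fact~\ref{fact:kss} there is a nontrivial Steiner system on a space $X$ whose members have a large dimension admissible for $K'$, where this dimension and $\dim X$ are both congruent to $1$ modulo $s$. Keep one member $X_0$ as a hole, and refine the others into $K'$-spaces.

Apply Lemma~\ref{lem:hole} with the second set of parameters. Over one member through a point of $X_0$ other than the $P_j$, use a packing containing $\cP$, as given by Lemma~\ref{lem:extend}. Over the other members containing no $P_j$, use the standard choice and refine it into $K$-spaces. The result is a design with a hole that contains $\cP$ and whose members have dimension $k$ or $K$. All lifts of all but $m'+1$ points of $X_0$ are $K$-good. As $X_0$ is large, there are at least $2m$ $K$-good points.

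Now apply Lemma~\ref{lem:hole} repeatedly, with the parameters $K$, $s$, $m$ and the standard choice. Each step increases the dimensions of the space and of the hole by $s$. It retains $\cP$, because no block of $\cP$ contains a $K$-good point. It uses $m$ of the $K$-good points, and each of the others has $q^s$ lifts that are again $K$-good. So the process can be continued indefinitely. At any stage we may refine the $K$-spaces into blocks and fill the hole by Fact~\ref{fact:kss}. This gives all large $v\equiv1\pmod s$.
\end{proof}

\begin{lemma}\label{lem:fill}
There are integers $M$ and $n_1$, depending only on $q$ and $k$, with $\delta\mid M$ and the following property. Let $R$ be a set of lines in a space $Y$ of dimension $n\ge n_1$ such that $\partial Y-R$ is null. Then for all sufficiently large $v\equiv n\pmod M$ there is a packing in $\F_q^v$ whose leave has excess $\varepsilon(R)$.
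\end{lemma}
\begin{proof}
Fix $K$ as in Lemma~\ref{lem:hole} and admissible for $k$. Let $M$ be a common multiple of $\delta$ and the modulus of Theorem~\ref{thm:embed} for block dimension $K$. Fix $M$ consecutive large values of $s$. For one of them we have $n-s\equiv1\pmod M$, and then $h(s)=h(n-1)=h(v-1)$. If $n_1$ is large, a space $X_0$ of dimension $n-s$ carries an $S_q(2,K,n-s)$ and contains $m$ points $P_1,\dots,P_m$, where $m$ belongs to $K$ and $s$ in Lemma~\ref{lem:hole}.

By Theorem~\ref{thm:embed}, extend this system to one on a space $X_1$ with $\dim X_1\ge\dim X_0+n$. Apply Lemma~\ref{lem:hole} with hole $X_0$ and the standard choice, and refine all $K$-spaces into blocks. We get a packing $\cP_1$ in $V_1=X_1\oplus S$ with a hole of dimension $n$. After applying an element of $\GL(V_1)$ to $\cP_1$, we may assume that this hole is a subspace of $X_1$ disjoint from $X_0$. We identify it with $Y$.

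Lemma~\ref{lem:absorb} gives packings $\cQ^\pm$ with $\partial\cQ^+=\partial\cQ^-+\partial Y-R$, where $\cQ^-$ covers no line of $Y$. We place them so that their span meets $V_1$ inside $Y$. Extend each block of $\cQ^-$ by its own new vectors to a $K$-space. Each of these spaces meets $X_1$ in at most a point of $Y$. Together with the Steiner system on $X_1$ they form a packing of $K$-spaces. By Theorem~\ref{thm:embed}, this packing extends to a Steiner system on a space $X$ of dimension $v-s$, for every large $v\equiv n\pmod M$.

Apply Lemma~\ref{lem:hole} to $X$, with hole $X_1$, the points $P_j$ and the standard choice. The extended blocks of $\cQ^-$ contain no $P_j$, so they are retained. Refine all $K$-spaces into blocks in such a way that the blocks of $\cQ^-$ occur. This gives a packing in $X\oplus S$ that contains $\cQ^-$ and has hole $V_1$. Add $\cP_1$, and replace $\cQ^-$ by $\cQ^+$. The leave now consists of $R$ and of lines disjoint from $Y$, exactly $h(s)$ of which pass through each point outside $Y$. So its excess is $\varepsilon(R)$.
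\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $\varepsilon_v$ be the excess of the leave of a largest packing in $\F_q^v$. It is a non-negative integer by~\eqref{eq:excess}. In a given residue class modulo $M$, choose $n\ge n_1$ with $\varepsilon_n$ minimal. Lemma~\ref{lem:fill}, applied to the leave of a largest packing in $\F_q^n$, gives $\varepsilon_v\le\varepsilon_n$ for all large $v$ in the class. So $\varepsilon_v$ is eventually constant on the class, and~\eqref{eq:excess} gives the formula. The last assertion holds because $[\delta]\,\sigma(v)=[v-1]-h(v-1)$, where $h(v-1)$ is eventually constant on the class.
\end{proof}

\subsection{Leaves of small excess}

Fix a point $O$ of a space $Y$. A \emph{layer of weight $c$} in $Y$ is a set of lines whose link at $O$ is a disjoint union of $c$ affine $\delta$-spaces and whose link at every other point of $Y$ is one affine $\delta$-space.

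\begin{lemma}\label{lem:layers}
There are $p$-null layers of weight $1$ in all large even dimensions, and $p$-null layers of weights $0$ and $q+1$ in all large odd dimensions.
\end{lemma}
\begin{proof}
It suffices to find, for each weight, examples of arbitrarily large dimension of the stated parity. Indeed, let $Y$ carry such a layer, and let $X$ have dimension $2k$ or $2k+2$. By Lemma~\ref{lem:affine}, $X$ carries a $\delta$-configuration with full support. Its translates by a $1$-code in $\Hom(X,Y)$ form a $\delta$-configuration supported on the points of $X\oplus Y$ outside $Y$. This configuration is $p$-null by Lemma~\ref{lem:pnull}(b) if $\dim Y$ is large. So we can increase the dimension by $2k$ or $2k+2$, and hence by any large even number.

Let $X=\F_{q^{2k}}$ and $F=\F_{q^\kappa}$, where $\kappa$ is large and prime to $2k$. Then $X\otimes F$ is the field $E=\F_{q^{2k\kappa}}$. The cosets of $X^\times F^\times$ in $E^\times$ partition the points of $E$ into copies of the set $\{\langle x\otimes\lambda\rangle\}$.

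For weight $1$, let $C$ be a $\delta$-configuration with full support in $X$, and put a copy of $C\otimes F$ on each coset. For weight $0$, do the same with a $(\delta-1)$-configuration and take the cone in $E\oplus O$. Both layers are $p$-null by Lemma~\ref{lem:pnull}(c).

For weight $q+1$, modify the last construction on the coset $X^\times F^\times$. There we use a $(\delta-1)$-configuration whose support is the complement of a line $L$ of $X$, as given by Lemma~\ref{lem:affine}. The cone is still $p$-null. Its support misses exactly the points of the $q+1$ spaces $(P\otimes F)\oplus O$, where $P$ is a point of $L$. These spaces meet pairwise in $O$ and have the large even dimension $\kappa+1$. Add a $p$-null layer of weight $1$ in each of them.
\end{proof}

\begin{lemma}\label{lem:leave}
Let $r$ be as in Theorem~\ref{thm:exact}, let $n\equiv r+1\pmod\delta$ be large, and let $a$ be defined as in Theorem~\ref{thm:exact} for $v=n$. Then an $n$-space $Y$ contains a set $R$ of lines such that $\partial Y-R$ is null and $\varepsilon(R)=a\,q^\delta[\delta]$.
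\end{lemma}
\begin{proof}
We have $[\delta]\,\sigma(n)=[n-1]-q^\delta[r]$. Modulo $[k]$ we have $q^k\equiv1$, $[\delta]\equiv-q^\delta$ and $[n]\equiv[i]$. Hence $\sigma(n)\equiv[r]-q[n-1]\equiv[r]+1-[i]$, and $N=([n]\sigma(n)-aq^\delta)/[k]$ is an integer. Moreover,
\begin{equation}\label{eq:count}
\gauss{n}{2}-N\gauss{k}{2}=\frac{q^\delta\bigl([r][n]+a[\delta]\bigr)}{q+1}.
\end{equation}
So $q+1$ divides $[r][n]+a[\delta]$. As $[n]=1+q[n-1]$, this means $[r]+a[\delta]\equiv[r][n-1]\pmod{q+1}$. The number $[n-1]$ is congruent to $0$ or $1$ modulo $q+1$, according as $n-1$ is even or odd. We can therefore write
\[
[r]+a[\delta]=w_1+\dots+w_{[r]}\quad\text{with } w_j\ge0 \text{ and } w_j\equiv[n-1]\pmod{q+1}.
\]

We construct $p$-null layers of weights $w_1,\dots,w_{[r]}$ in $Y$, no two of which share a line. Fix a large even number $D$, independent of $n$. By Fact~\ref{fact:partition}, partition $Y/O$ into $D$-spaces and one space with dimension in $[D,2D)$. We call the preimages of these spaces in $Y$ the components. On each component put a layer from Lemma~\ref{lem:layers}. The last one gets weight $0$ or $1$, as its dimension requires, and the others get weight $0$ or $q+1$. For large $n$ there are enough components to obtain total weight $w_j$.

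It remains to avoid the union $R'$ of the earlier layers. Every point lies on at most $\Delta=([r]+[k][\delta])q^\delta$ lines of $R'$. So there are $O(q^{2n})$ pairs of lines of $R'$ whose images span a $4$-space in $Y/O$. If the partition is moved by a random element of $\GL(Y/O)$, a given $4$-space lies in one of its parts with probability $O(q^{-3n})$. For large $n$ we may thus assume that no component contains such a pair. If a component contains a line $L\in R'$ not through $O$, then all its lines from $R'$ meet the plane $L+O$. So every component contains at most $[3]\Delta$ lines of $R'$. The stabilizer of $O$ in the linear group of a component has two orbits on lines. The layer in the component occupies a proportion $O(q^{-D})$ of each orbit, with a constant depending only on $q$ and $k$. If $D$ is large enough, some image of this layer under the stabilizer avoids $R'$, and we use that image.

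Let $R$ be the union of the $[r]$ layers. Its size is the right-hand side of~\eqref{eq:count}, which gives the stated excess. The chain $\partial Y-R$ is $p$-null, and the sum of its coefficients is $N\gauss{k}{2}$. By Lemma~\ref{lem:pnull}(a) it remains to check that its links are null.

Modulo null combinations of points, every affine $\delta$-space is congruent to a $k$-space, and all $k$-spaces are congruent. Call their class $u$. A $(\delta+j)$-space is the disjoint union of a $\delta$-space and $[j]$ affine $\delta$-spaces, so its class is $[j]u$. For $j=\delta$ this gives $[\delta]u=0$. For $j=r$ it shows that each link of $\partial Y$ has class $[r]u$, since $n-1\equiv\delta+r\pmod\delta$. The links of $R$ have class $[r]u$ or $([r]+a[\delta])u=[r]u$. So the links of $\partial Y-R$ are null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix a residue class modulo $M$ on which $v\equiv r+1\pmod\delta$. Take a large $n$ in this class, and let $a'$ be the residue that Theorem~\ref{thm:exact} attaches to $n$. By Lemmas~\ref{lem:leave} and~\ref{lem:fill} and by~\eqref{eq:excess}, for all large $v$ in the class there is a packing in $\F_q^v$ with $([v]\sigma(v)-a'q^\delta)/[k]$ blocks. This number is an integer, and so is $([v]\sigma(v)-aq^\delta)/[k]$. Since $0\le a,a'<[k]$ and $q$ is prime to $[k]$, we have $a'=a$. This proves the lower bound.

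Suppose that a packing with one more block exists. By~\eqref{eq:kk}, the number $aq^{k-1}-[k]$ is then a non-negative integer combination of the numbers $s_j=q^j[k-j]$, where $0\le j\le k-1$. Using $qs_j=s_{j+1}+qs_{k-1}$, we may assume that the coefficients of $s_0,\dots,s_{k-2}$ are less than $q$. An expansion with this property is unique, as one sees by reducing modulo $q,q^2,\dots,q^{k-1}$; cf.~\cite{KK20}. But
\[
aq^{k-1}-[k]=\sum_{j=0}^{k-2}(q-1)s_j+\bigl(a-1-(k-1)q\bigr)s_{k-1}.
\]
Hence $a>(k-1)q$, which proves the assertion on equality. Finally, $i=0$ gives $a=0$, and $i=1$ gives $a=q[r]<(k-1)q$.
\end{proof}

\end{document}
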